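\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The maximum of multidimensional BBM]{The maximum of multidimensional
branching Brownian motion: a reduction to dimension one}
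\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Lubetzky and Zeitouni proved that the largest modulus of a particle of
branching Brownian motion in $\R^d$, $d\ge2$, has a randomly shifted Gumbel
limit after centering. We give a short proof, in which a first moment estimate
reduces their theorem to the classical results on the line.
\end{abstract}

\maketitle

\section{Introduction}

Consider a binary branching Brownian motion (BBM) in $\R^d$, as defined in
Section~\ref{sec:model}. Write $\cN_t$ for its population at time $t$ and
$X_t^{(v)}$ for the position of $v\in\cN_t$. Put $R_t^{(v)}:=\|X_t^{(v)}\|$, the
Euclidean norm, and $R_t^*:=\max_{v\in\cN_t}R_t^{(v)}$. With $\alpha:=(d-1)/2$
and $\beta:=\alpha/\sqrt2$, the relevant centering terms are
\begin{equation}\label{eq:centering}
 \mu_t:=\sqrt2\,t-\frac{3}{2\sqrt2}\log t\,,\qquad
 m_t:=\sqrt2\,t+\frac{d-4}{2\sqrt2}\log t=\mu_t+\beta\log t\,.
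\end{equation}

On the line, the rightmost particle centered by $\mu_t$ converges in law by the
work of Bramson~\cite{Bramson78,Bramson83}, and Lalley and Sellke~\cite{LS87}
represented the limit as a mixture of Gumbel laws. For $d\ge2$, tightness of
$R_t^*-m_t$ is due to Mallein~\cite{Mallein15}. Convergence was established by
Kim, Lubetzky and Zeitouni~\cite{KLZ23}, and the purpose of this note is to give
a simpler proof of their result.

\begin{maintheorem}[{\cite[Theorem~1]{KLZ23}}]\label{thm:main}
For every $d\ge2$ there are a constant $\gamma^*>0$ and a non-degenerate random
variable $Z_\infty$ with values in $(0,\infty)$ such that, for all $y\in\R$,
\[
 \lim_{t\to\infty}\P(R_t^*-m_t\le y)
 =\E\Big[\exp\Big(-\gamma^*Z_\infty e^{-\sqrt2\,y}\Big)\Big]\,.
\]
That is, $R_t^*-m_t$ converges in law to $(\xi+\log(\gamma^*Z_\infty))/\sqrt2$,
where $\xi$ is a standard Gumbel variable independent of $Z_\infty$.
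\end{maintheorem}

\begin{remark}
Apart from textbook facts, the proof of Theorem~\ref{thm:main} quotes two
results, both about BBM on the line: the limit theorem of Bramson and
Lalley--Sellke, and Bramson's upper bound on the right tail of the maximum. They
are stated in Section~\ref{sec:1d}. No result on BBM in dimension $d\ge2$ is
used, so the tightness theorem of~\cite{Mallein15} is reproved along the way. For
comparison, the proof in~\cite{KLZ23} quotes that theorem together with several
estimates from~\cite{Bramson83}.
\end{remark}

\begin{remark}
In~\cite{KLZ23}, $Z_\infty$ arises as the limit in law of an explicit sum $Z_L$
over particles alive at time $L$. Section~\ref{sec:shift}, which is not needed
for Theorem~\ref{thm:main}, recovers this description. Berestycki, Kim,
Lubetzky, Mallein and Zeitouni~\cite{BKLMZ24}, building on the estimates
of~\cite{KLZ23}, went on to express $Z_\infty$ through the directional derivative
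martingales of~\cite{SBM21} and to find the limiting extremal process. We do not
treat those extensions.
\end{remark}

\subsection{Model definition}\label{sec:model}
The process begins with one particle at $0\in\R^d$. Each particle moves as a
standard Brownian motion for an exponential time of mean one, and is then
replaced by two children at its final position. All lifetimes and Brownian
increments are independent. For $v\in\cN_t$ and $s\le t$, the symbols
$X_s^{(v)}$ and $R_s^{(v)}$ refer to the ancestor of $v$ at time $s$. For
$u\in\cN_s$, the set of descendants of $u$ at time $s+r$ is $\cN_r^u$. The
history of the process up to time $s$ is $\cF_s$. We call
\[
 z_s^{(v)}:=\sqrt2\,s-R_s^{(v)}
\]
the \emph{lag} of $v$ at time $s$. From now on $d\ge2$ is fixed, and $C$ denotes
a constant that depends only on $d$ and may change between occurrences.

\subsection{Structure of the proof}
The proof in~\cite{KLZ23} carries out the modified second moment method of
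Bramson, Ding and Zeitouni~\cite{BDZ16} for the moduli $R^{(v)}$, which form a
branching Bessel process. It rests on sharp tail asymptotics, uniform over a
window of starting points. These come from a Girsanov transform, a series of
barrier estimates and a two-particle computation, with an additional argument
when $d=2$. We replace all of these steps by a pathwise comparison.

The moduli satisfy $\mathrm{d}R_s=\mathrm{d}W_s+(\alpha/R_s)\dd s$, and the
driving motions $W^{(v)}$ form a one-dimensional BBM. Along a path with
$R_s\approx\sqrt2\,s$ the drift is close to $\beta/s$, which accounts for the
term $\beta\log t$ in~\eqref{eq:centering}. We therefore \emph{freeze} the drift:
after a large time $L$, we replace it by $\beta/s$ for every particle. The frozen
system consists of finitely many translated one-dimensional BBMs, so its maximum
has a randomly shifted Gumbel limit. It remains to show that freezing hardly
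moves the maximum (Theorem~\ref{thm:compare}).

One inequality is easy, because no particle gets far ahead of $\sqrt2\,s$, so no
drift is much smaller than $\beta/s$. The obstacle to the other is that a lagging
particle receives extra drift. The farthest particle is thus not known in advance
to be extremal for $W$, and one-dimensional results on extremal paths do not
apply to it. The remedy is to freeze the drift at the \emph{last} time $k$, on a
grid of unit mesh, at which its lag exceeds $2k^{2/3}$. After that time the extra
drift is negligible by definition, so the particle must recover its lag through
$W$ alone, at a cost given by the one-dimensional tail bound. About the path
before time $k$ we need only the law of its endpoint, which is explicit. The
resulting probability is at most a power of $k$ times $e^{-k^{1/3}/4}$, uniformly
in $t$, and this is summable.

Several ingredients have appeared before. The coupling of $R$ with $W$ is used
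in~\cite[Section~6.1]{KLZ23}, over a final time interval whose length stays fixed
as $t\to\infty$. That the radial drift amounts to a logarithmic shift is familiar
from the F-KPP equation in $\R^d$; see G\"artner~\cite{Gartner82} and
Ducrot~\cite{Ducrot15}. Lower envelopes for extremal paths were obtained, through
Brownian bridge estimates, by Arguin, Bovier and Kistler~\cite{ABK11} on the line
and in~\cite{KLZ23} for $d\ge2$, and we borrow the exponent $2/3$ from the
latter. Conditioning on $\cF_L$ and letting $L\to\infty$ after $t\to\infty$
follows~\cite{LS87,BDZ16,KLZ23}. What we add is the use of the coupling on all of
$[L,t]$, and the last-time argument that justifies it.

Section~\ref{sec:prelim} contains the preliminaries. Section~\ref{sec:main}
deduces Theorem~\ref{thm:main} from the comparison theorem, which is proved in
Section~\ref{sec:compare}.

\section{Preliminaries}\label{sec:prelim}

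\subsection{The classical one-dimensional results}\label{sec:1d}
Let $M_t$ be the position at time $t$ of the rightmost particle of a binary BBM
on $\R$ started at $0$.

\begin{theorem}[Bramson~\cite{Bramson83}, Lalley--Sellke~\cite{LS87}]
\label{thm:1d}
There are a constant $C_*>0$ and a random variable $D$ with values in
$(0,\infty)$ such that, for all $x\in\R$,
\[
 \lim_{t\to\infty}\P(M_t-\mu_t\le x)
 =w(x):=\E\big[\exp\big(-C_*De^{-\sqrt2\,x}\big)\big]\,.
\]
\end{theorem}

The second input is~\cite[Proposition~3]{Bramson78}, which states that
$\P(M_t>\mu_t+x)\le C(1+x)^2e^{-\sqrt2\,x}$ for $t\ge2$ and $0<x<\sqrt t$. We use
it in the cruder form
\begin{equation}\label{eq:tail}
 \P(M_t>\mu_t+x)\le Cx^3e^{-\sqrt2\,x}\qquad\text{for all }t\ge1,\ x\ge1\,.
\end{equation}
Outside Bramson's range we have $t\le2x^2$, and then~\eqref{eq:tail} follows from
a union bound and the exponential Markov inequality, which give
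$\P(M_t>\mu_t+x)\le e^{2t-\sqrt2(\mu_t+x)}=t^{3/2}e^{-\sqrt2\,x}$.

\subsection{A many-to-one estimate}
The genealogy is independent of the motion and $\E|\cN_s|=e^s$. Hence the
expected sum over $\cN_s$ of a nonnegative path functional is $e^s$ times its
expectation for a single Brownian motion. This is the many-to-one formula.

\begin{lemma}\label{lem:moment}
For all $s\ge1$ and measurable $f:\R\to[0,\infty)$,
\begin{equation}\label{eq:moment}
 \E\sum_{u\in\cN_s}f(z_s^{(u)})\,e^{-\sqrt2\,z_s^{(u)}}
 \le Cs^{\alpha-1/2}\int_\R f(z)\,e^{-z^2/(4s)}\dd z\,.
\end{equation}
In particular,
\begin{equation}\label{eq:far}
 \E\sum_{u\in\cN_s}\one_{\{|z_s^{(u)}|>s^{2/3}\}}\,e^{-\sqrt2\,z_s^{(u)}}
 \le Cs^{\alpha}e^{-s^{1/3}/4}\,.
\end{equation}
\end{lemma}

\begin{proof}
The modulus of a Brownian motion at time $s$ has density
$Cs^{-d/2}r^{d-1}e^{-r^2/(2s)}$ on $r>0$. For $r=\sqrt2\,s-z>0$ we have
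\[
 e^{s}\,e^{-\sqrt2\,z}\,e^{-r^2/(2s)}=e^{-z^2/(2s)}\,,\qquad
 r^{d-1}\le s^{d-1}\big(\sqrt2+|z|/\sqrt s\big)^{d-1}\le Cs^{d-1}e^{z^2/(4s)}\,.
\]
Since $d/2-1=\alpha-1/2$, the many-to-one formula gives~\eqref{eq:moment}. The
Gaussian tail bound then gives~\eqref{eq:far}.
\end{proof}

\subsection{Bessel processes and their driving motions}
As $d\ge2$, almost surely no particle visits the origin at a positive time. For
$v\in\cN_t$ and $s\le t$, define
\[
 W_s^{(v)}:=\int_0^s\frac{X_r^{(v)}}{R_r^{(v)}}\cdot\mathrm{d}X_r^{(v)}\,.
\]
It\^o's formula yields the Bessel equation
\begin{equation}\label{eq:sde}
 R_t^{(v)}-R_k^{(v)}=W_t^{(v)}-W_k^{(v)}+\int_k^t\frac{\alpha}{R_s^{(v)}}\dd s
 \qquad(0<k\le t)\,.
\end{equation}
For $u\in\cN_s$ and $r\ge0$, put
$M_r^u:=\max_{v\in\cN_r^u}\big(W_{s+r}^{(v)}-W_s^{(u)}\big)$.

\begin{lemma}\label{lem:driving}
Given $\cF_s$, the variables $M_r^u$, $u\in\cN_s$, are independent copies of
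$M_r$.
\end{lemma}

\begin{proof}
By the branching property, it is enough to check that for a BBM started at an
arbitrary point of $\R^d$, the processes $W^{(v)}$ form a one-dimensional BBM
started at $0$. Condition on the genealogical tree, and reveal the motion one
edge at a time, parents before children. Given what has been revealed, the motion
along the next edge is a Brownian motion in $\R^d$. The integrand defining $W$ is
a unit vector, so by L\'evy's characterization the increment of $W$ along this
edge is conditionally a standard Brownian motion, wherever the edge starts. The
increments of $W$ along the edges are therefore independent standard Brownian
motions.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

For $1\le k<t$ and $v\in\cN_t$, the modulus of $v$ with drift frozen at time $k$,
and the corresponding maximum, are
\[
 Y_{k,t}^{(v)}:=R_k^{(v)}+W_t^{(v)}-W_k^{(v)}+\beta\log(t/k)\,,\qquad
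 Y_{k,t}^*:=\max_{v\in\cN_t}Y_{k,t}^{(v)}\,.
\]
The following comparison is proved in Section~\ref{sec:compare}.

\begin{theorem}\label{thm:compare}
For every $\eps>0$,
\[
 \lim_{L\to\infty}\limsup_{t\to\infty}\P\big(|R_t^*-Y_{L,t}^*|>\eps\big)=0\,.
\]
\end{theorem}

\subsection{The frozen maximum}
By~\eqref{eq:centering}, for each $u\in\cN_k$,
\begin{equation}\label{eq:subtree}
 \max_{v\in\cN_{t-k}^u}Y_{k,t}^{(v)}-m_t
 =\big(M_{t-k}^u-\mu_{t-k}\big)-z_k^{(u)}-\beta\log k
  +\frac{3}{2\sqrt2}\log\frac{t}{t-k}\,.
\end{equation}
Fix $k=L\ge1$. The last term vanishes as $t\to\infty$, and $w$ is continuous.
Hence Lemma~\ref{lem:driving} and Theorem~\ref{thm:1d} give, almost surely,
\begin{equation}\label{eq:Pi}
 \lim_{t\to\infty}\P\big(Y_{L,t}^*-m_t\le y\mid\cF_L\big)
 =\Pi_L(y):=\prod_{u\in\cN_L}w\big(y+z_L^{(u)}+\beta\log L\big)\,.
\end{equation}
Given $\cF_L$, let $D_u$, $u\in\cN_L$, be independent copies of $D$, and set
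\[
 S_L:=L^{-\alpha}\sum_{u\in\cN_L}D_u\,e^{-\sqrt2\,z_L^{(u)}}\,.
\]
Taking expectations in~\eqref{eq:Pi} and inserting the definition of $w$, we get
\begin{equation}\label{eq:HL}
 \lim_{t\to\infty}\P\big(Y_{L,t}^*-m_t\le y\big)
 =H_L(y):=\E[\Pi_L(y)]=\E\big[\exp\big(-C_*S_Le^{-\sqrt2\,y}\big)\big]\,.
\end{equation}
Since $0<S_L<\infty$ almost surely, $H_L$ is the distribution function of a real
random variable.

\subsection{Proof of Theorem~\ref{thm:main} (assuming Theorem~\ref{thm:compare})}
Let $G_t$ be the distribution function of $R_t^*-m_t$. Let $\rho$ be the L\'evy
metric on distribution functions, which is complete and metrizes weak
convergence. Theorem~\ref{thm:compare} and~\eqref{eq:HL} show that
\[
 \lim_{L\to\infty}\limsup_{t\to\infty}\rho(G_t,H_L)=0\,.
\]
Thus $(G_t)$ is Cauchy as $t\to\infty$. It converges weakly to a distribution
function $H$, and $H_L\to H$ weakly as well.

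Choose a sequence $L\to\infty$ along which $S_L$ converges in law, in the compact
space $[0,\infty]$, to some $S$. By~\eqref{eq:HL},
\[
 H(y)=\E\big[\exp\big(-C_*Se^{-\sqrt2\,y}\big)\big]
\]
at all continuity points of $H$. The right side is continuous, so the identity
holds everywhere and $G_t(y)\to H(y)$ for every $y$. Moreover,
$\P(S=0)=H(-\infty)=0$ and $\P(S<\infty)=H(+\infty)=1$. This proves the limit
formula, with
\begin{equation}\label{eq:gamma}
 \gamma^*:=2^{\alpha/2}C_*\,,\qquad Z_\infty:=2^{-\alpha/2}S\in(0,\infty)\,.
\end{equation}
The factor $2^{\alpha/2}$ serves only to match the normalization of~\cite{KLZ23}.

It remains to see that $S$ is not constant. With some probability $p>0$, the
initial particle does not branch during $[0,1]$ and lies in the unit ball at time
$1$. By the Markov property and the triangle inequality,
\[
 \P(R_{t+1}^*\le m_t+y+1)\ge p\,\P(R_t^*\le m_t+y)\,.
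\]
Since $m_{t+1}-m_t\to\sqrt2$, it follows that $H(y+1-\sqrt2)\ge pH(y)$ for all
$y$. If $S$ were constant, the left side would equal $H(y)^q$ with
$q=e^{2-\sqrt2}>1$. As $H(y)>0$, we would get $H(y)^{q-1}\ge p$ for all $y$,
contradicting $H(-\infty)=0$. \qed

\section{Proof of Theorem~\ref{thm:compare}: freezing the drift}
\label{sec:compare}

In this section $L\ge1$, the times $j,k,n$ belong to the grid
$\{L,L+1,L+2,\dots\}$, and $\eps_L:=15\beta L^{-1/3}$. By~\eqref{eq:sde}, the
error made by freezing the drift at time $k$ is
\begin{equation}\label{eq:error}
 R_t^{(v)}-Y_{k,t}^{(v)}
 =\int_k^t\Big(\frac{\alpha}{R_s^{(v)}}-\frac{\beta}{s}\Big)\dd s
 =\beta\int_k^t\frac{z_s^{(v)}}{s\,R_s^{(v)}}\dd s\,.
\end{equation}

\subsection{The lower bound}
Let $\cE_L$ be the event that, for every grid time $k$ and every $v\in\cN_{k+1}$,
\begin{equation}\label{eq:good}
 z_k^{(v)}\ge-k^{2/3}\qquad\text{and}\qquad
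 \big|R_s^{(v)}-R_{s'}^{(v)}\big|\le k^{2/3}\quad\text{for all }s,s'\in[k,k+1]\,.
\end{equation}
If the first condition fails, the sum in~\eqref{eq:far} with $s=k$ is at least
$1$. If the second fails, then during $[k,k+1]$ some coordinate of $X^{(v)}$
moves by more than $k^{2/3}/(2\sqrt d)$ from its value at time $k$. So
by~\eqref{eq:far}, the many-to-one formula and the reflection principle,
\begin{equation}\label{eq:goodprob}
 \P(\cE_L^c)\le\sum_{k\ge L}
 \Big(Ck^\alpha e^{-k^{1/3}/4}+2d\,e^{k+1}e^{-k^{4/3}/(8d)}\Big)
 \xrightarrow[L\to\infty]{}0\,.
\end{equation}

On $\cE_L$, every particle has $z_s^{(v)}\ge-2s^{2/3}$ at all times $s\ge L$.
Also, $R_s^{(v)}\ge s$ whenever $z_s^{(v)}<0$. The last integrand
in~\eqref{eq:error} is therefore at least $-2s^{-4/3}$, and so
\begin{equation}\label{eq:lower}
 R_t^*\ge Y_{L,t}^*-\eps_L\qquad\text{on $\cE_L$, for all }t>L\,.
\end{equation}
With~\eqref{eq:HL}, this gives
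$\limsup_{t\to\infty}\P(R_t^*\le m_t+y)\le\P(\cE_L^c)+H_L(y+\eps_L)$. Letting
first $y\to-\infty$ and then $L\to\infty$, we obtain
\begin{equation}\label{eq:lefttight}
 \lim_{y\to-\infty}\limsup_{t\to\infty}\P(R_t^*\le m_t+y)=0\,.
\end{equation}

\subsection{The upper bound}
Fix $y\in\R$. For $k\le t-1$, define the event that a particle lagging at time
$k$ catches up using only the frozen drift:
\[
 \cB_{k,t}:=\Big\{\exists\,v\in\cN_t:\ 2k^{2/3}<z_k^{(v)}\le5k^{2/3}
 \ \text{ and }\ Y_{k,t}^{(v)}>m_t+y-1\Big\}\,.
\]

\begin{claim}\label{claim:last}
If $L$ is large, and $t$ is large in terms of $L$ and $y$, then
\[
 \cE_L\cap\{R_t^*>m_t+y\}\cap\{R_t^*>Y_{L,t}^*+\eps_L\}
 \subseteq\bigcup_{L<k\le t-1}\cB_{k,t}\,.
\]
\end{claim}

\begin{proof}
Take $L$ so large that $\eps_L\le1$ and $5s^{2/3}\le(\sqrt2-1)s$ for all
$s\ge L$. Let $n$ be the largest grid time not exceeding $t$, and take $t$ so
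large that $n>L$ and $m_t+y\ge\sqrt2\,t-n^{2/3}$.

Suppose that the event on the left occurs, and let $v\in\cN_t$ attain $R_t^*$.
Then $z_t^{(v)}\le n^{2/3}$, so the second condition in~\eqref{eq:good} gives
\begin{equation}\label{eq:end}
 z_s^{(v)}\le2n^{2/3}\qquad\text{for }s\in[n,t]\,.
\end{equation}
Let $k$ be the last grid time in $(L,n]$ with $z_k^{(v)}>2k^{2/3}$, and put $k=L$
if there is none. By~\eqref{eq:end}, $k\le n-1\le t-1$. For $k\le j<n$ and
$s\in[j,j+1]$, the choice of $k$ and~\eqref{eq:good} give
\[
 z_s^{(v)}\le z_{j+1}^{(v)}+j^{2/3}\le2(j+1)^{2/3}+j^{2/3}\le5s^{2/3}\,.
\]
Together with~\eqref{eq:end}, this shows that $z_s^{(v)}\le5s^{2/3}$, and hence
$R_s^{(v)}\ge s$, on all of $[k,t]$. By~\eqref{eq:error},
\[
 R_t^*-Y_{k,t}^{(v)}\le5\beta\int_k^\infty s^{-4/3}\dd s\le\eps_L\le1\,.
\]
Since $R_t^*>Y_{L,t}^*+\eps_L$, this rules out $k=L$. Thus
$2k^{2/3}<z_k^{(v)}\le5k^{2/3}$ and $Y_{k,t}^{(v)}\ge R_t^*-1>m_t+y-1$, so
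$\cB_{k,t}$ occurs.
\end{proof}

\begin{claim}\label{claim:cost}
If $k$ is large in terms of $y$, then
$\P(\cB_{k,t})\le Ck^{\alpha+4}e^{-k^{1/3}/4}$ for all $t\ge k+1$.
\end{claim}

\begin{proof}
We have $t/(t-k)\le k+1$. So by~\eqref{eq:subtree}, on $\cB_{k,t}$ some
$u\in\cN_k$ with $2k^{2/3}<z_k^{(u)}\le5k^{2/3}$ satisfies
\[
 M_{t-k}^u-\mu_{t-k}>z_k^{(u)}+y-1-\frac{3}{2\sqrt2}\log(k+1)
 \ge z_k^{(u)}-\sqrt2\log k\,,
\]
where the last step holds for large $k$ because $3/(2\sqrt2)<\sqrt2$. For large
$k$, the right side lies in $[1,5k^{2/3}]$. By Lemma~\ref{lem:driving}
and~\eqref{eq:tail}, for each $u$ with such a lag this has conditional
probability, given $\cF_k$, at most
\[
 C\,(5k^{2/3})^3\,k^2\,e^{-\sqrt2\,z_k^{(u)}}\le Ck^4e^{-\sqrt2\,z_k^{(u)}}\,.
\]
Sum over these $u$, take expectations, and apply~\eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Fix $\eps>0$ and $y\in\R$. For large $L$ we have $\eps_L\le\eps$,
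so~\eqref{eq:lower} and Claims~\ref{claim:last} and~\ref{claim:cost} give
\[
 \limsup_{t\to\infty}\P\big(|R_t^*-Y_{L,t}^*|>\eps\big)
 \le\P(\cE_L^c)+C\sum_{k>L}k^{\alpha+4}e^{-k^{1/3}/4}
 +\limsup_{t\to\infty}\P(R_t^*\le m_t+y)\,.
\]
Let $L\to\infty$, using~\eqref{eq:goodprob}, and then $y\to-\infty$,
using~\eqref{eq:lefttight}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{The random shift}\label{sec:shift}

As a complement, we check that $Z_\infty$ from~\eqref{eq:gamma} has the
description found in~\cite[Remark~1.1]{KLZ23}. Following that paper, let
\[
 \cN_L^{\win}:=\big\{u\in\cN_L:L^{1/6}\le z_L^{(u)}\le L^{2/3}\big\}\,,\qquad
 Z_L:=\sum_{u\in\cN_L^{\win}}(R_L^{(u)})^{-\alpha}\,z_L^{(u)}\,
 e^{-\sqrt2\,z_L^{(u)}}\,.
\]
We use one more classical fact, from~\cite{Bramson83,LS87} (see also the
introduction of~\cite{ABK13}): when $D$ in Theorem~\ref{thm:1d} is taken to be
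the limit of the derivative martingale, as we now assume,
\begin{equation}\label{eq:wtail}
 1-w(x)\sim C_*xe^{-\sqrt2\,x}\qquad\text{as }x\to\infty\,.
\end{equation}

\begin{proposition}
As $L\to\infty$, $Z_L$ converges in law to $Z_\infty$. Moreover, for every
$y\in\R$,
\[
 \lim_{L\to\infty}\limsup_{t\to\infty}
 \E\Big|\P\big(R_t^*-m_t\le y\mid\cF_L\big)
 -\exp\big(-\gamma^*Z_Le^{-\sqrt2\,y}\big)\Big|=0\,.
\]
\end{proposition}

\begin{proof}
Fix $y$, and allow constants to depend on it. Write
$x_u:=y+z_L^{(u)}+\beta\log L$ and $h(x):=e^{\sqrt2\,x}(1-w(x))$. Then
$h(x)\le e^{\sqrt2\,x}$ for $x\le0$, while $h(x)\le C(1+x)$ for $x\ge0$
by~\eqref{eq:wtail}. For large $L$, \eqref{eq:moment} gives
\[
 \E\sum_{u\in\cN_L\setminus\cN_L^{\win}}\big(1-w(x_u)\big)
 \le\frac{C}{\sqrt L}\bigg(\int_{-\infty}^{2L^{1/6}}h(x)\dd x
 +\int_{L^{2/3}}^\infty ze^{-z^2/(4L)}\dd z\bigg)\le CL^{-1/6}\,.
\]
Thus the product of the factors of $\Pi_L(y)$ with $u\notin\cN_L^{\win}$ tends to
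$1$ in mean. Uniformly over $u\in\cN_L^{\win}$, we have
$x_u\sim z_L^{(u)}\to\infty$ and $R_L^{(u)}\sim\sqrt2\,L$. Hence,
by~\eqref{eq:wtail} and~\eqref{eq:gamma},
\[
 -\sum_{u\in\cN_L^{\win}}\log w(x_u)=(1+o(1))\,\gamma^*Z_Le^{-\sqrt2\,y}\,,
\]
with a deterministic bound on the $o(1)$ term. Since
$\sup_{a\ge0}|e^{-(1+\delta)a}-e^{-a}|\to0$ as $\delta\to0$, we conclude that
\begin{equation}\label{eq:PiZ}
 \lim_{L\to\infty}
 \E\big|\Pi_L(y)-\exp\big(-\gamma^*Z_Le^{-\sqrt2\,y}\big)\big|=0\,.
\end{equation}
As $\E[\Pi_L(y)]=H_L(y)\to H(y)$ for every $y$, the Laplace transform of $Z_L$
converges to that of $Z_\infty$. This is the first assertion.

For the second, note that for any $\eps>0$ the symmetric difference of
$\{R_t^*\le m_t+y\}$ and $\{Y_{L,t}^*\le m_t+y\}$ has probability at most
\[
 \P\big(|R_t^*-Y_{L,t}^*|>\eps\big)+\P\big(|R_t^*-m_t-y|\le\eps\big)\,.
\]
By Theorem~\ref{thm:compare} and the continuity of $H$, this vanishes as
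$t\to\infty$, $L\to\infty$ and $\eps\to0$, in that order. Combine this
with~\eqref{eq:Pi} and~\eqref{eq:PiZ}.
\end{proof}

\end{document}
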